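\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[Porous polycrystals]{The $G$-closure of porous polycrystals\\ of a layered crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all effective conductivities of three-dimensional porous polycrystals made of a uniaxial crystal that conducts least along its axis. The result holds for every anisotropy ratio and every porosity, and the set is described by one explicit inequality. When the pores are filled with a poor isotropic conductor, we obtain all optimal upper bounds. The optimal microgeometries are laminates of infinite rank. The matching outer bound comes from a translation whose coefficients vary in space according to a family of obstacle problems.
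\end{abstract}

\maketitle

\section{Introduction}

We solve a $G$-closure problem for polycrystals in three dimensions. Consider a crystal with conductivity
\[
\Sigma=\diag(\al,1,1),\qquad 0<\al<1 .
\]
Up to a factor, this is the general \emph{layered} uniaxial crystal, graphite being a familiar example. We mix it, in arbitrary orientations, with an isotropic phase of conductivity $\delta\in(0,\al)$. Given a measurable subset $V$ of the cell $C=[0,1]^3$ and a measurable unit vector field $m$, set
\begin{equation}\label{sigma}
\sigma(x)=I-(1-\al)\,m(x)\otimes m(x)\ \text{ in } C\setminus V,\qquad \sigma(x)=\delta I\ \text{ in } V,
\end{equation}
and extend $\sigma$ periodically. Let $\sigma^*$ be its effective conductivity, and let $\G_\delta$ be the closure of the set of all pairs $(\sigma^*,|V|)$. Pores correspond to $\delta\to0$. Accordingly, $\G_0$ is the set of limits of sequences $(\sigma^*_k,\phi_k)\in\G_{\delta_k}$ with $\delta_k\to0$. Its section at $\phi$ is the $G$-closure at porosity $\phi$.

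To state the result, let $z_-<0<z_+$ be the roots of $2-z-z^2/\al$, and define on $[0,\al]$
\begin{equation}\label{F}
F_2(z)=\Big(\frac{\sqrt\al-z}{\sqrt\al+z}\Big)^{\sqrt\al},\qquad
F_3(z)=\Big(\frac{1-z/z_+}{1-z/z_-}\Big)^{\nu},\qquad
\nu=\frac{3\al}{\sqrt{\al^2+8\al}} .
\end{equation}

\begin{definition}\label{defPhi}
Let $\D$ be the set of symmetric matrices $\Lambda$ whose eigenvalues satisfy
\[
0\le\la_1\le\la_2\le\la_3<1,\qquad \la_1+\la_2+\la_3<2+\al .
\]
If $\la_1\le\al$, put $\hat\la=\la$. If $\la_1>\al$, put
\[
\hat\la_1=\al,\qquad \hat\la_3=\max\{\la_3,\tfrac12(\Tr\Lambda-\al)\},\qquad \hat\la_2=\Tr\Lambda-\al-\hat\la_3 .
\]
Define $u,w\in[0,\al]$ and $f,v$ by
\begin{gather}
u(1-u)(\al-\hat\la_1)=\hat\la_1(1-\hat\la_2)(\al-u),\qquad
f=\frac{1-\hat\la_2}{1-u},\qquad 1-v=\frac{1-\hat\la_3}{f},\label{uv}\\
\frac{1-w}{F_2(w)}=\max\Big\{1,\frac{1-v}{F_2(u)}\Big\}.\label{w}
\end{gather}
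Finally, for $0\le\delta<\al$ and with $w_\delta=\max\{w,\delta\}$, set
\begin{equation}\label{Phi}
\Phi_\delta(\Lambda)=\frac{1-\hat\la_3}{1-w_\delta}\,\frac{F_3(w_\delta)}{F_3(\delta)} .
\end{equation}
\end{definition}

These numbers are well defined by Lemma \ref{well}.

\begin{theorem}\label{porous}
Let $0<\al<1$ and $0<\phi<1$. Then $(\Lambda,\phi)\in\G_0$ if and only if $\Lambda\in\D$ and $\phi\le\Phi_0(\Lambda)$.
\end{theorem}

\begin{theorem}\label{filled}
Let $0<\delta<\al<1$, $0<\phi<1$, and let $\Lambda\ge0$ be symmetric. There exists $(\sigma^*,\phi)\in\G_\delta$ with $\sigma^*\ge\Lambda$ if and only if $\Lambda\in\D$ and $\phi\le\Phi_\delta(\Lambda)$. If $\phi=\Phi_\delta(\Lambda)$ and $w\ge\delta$, then $(\Lambda,\phi)$ itself belongs to $\G_\delta$.
\end{theorem}

Thus $\Phi_0(\Lambda)$ is the largest porosity compatible with the conductivity $\Lambda$. To our knowledge, Theorem \ref{porous} is the first complete $G$-closure in three dimensions, at prescribed volume fractions, that involves a freely rotating anisotropic phase.

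Our starting point is the work of Albin, Nesi and Palombaro \cite{ANP,ANP2}. For polycrystals without a second phase, they enlarge the attainable set of Nesi and Milton \cite{NM} by means of infinite-rank laminates built around uniaxial materials. They also point out the lack of outer bounds, and mention the formulation in terms of divergence-free fields. We work in that formulation and prove an outer bound that matches the laminates.

The proof has two steps. First we construct a microgeometry in three stages. The isotropic phase is coated with thin layers of crystal in three directions, up to the conductivity $wI$. Thin layers in two directions then lead to $\diag(u,u,v)$. One last layer leads to $\diag\hat\la$. In every layer the axis of the crystal is the normal.

In the second step we attach a quasiconvex quadratic polynomial $P_h$ to each instant $h$ of this construction. For an arbitrary microgeometry, a family of obstacle problems tells us which $P_h$ to use at each point. The inequality that results is an equality for the laminate.

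We should say what is not achieved. The $G$-closure of a crystal with three distinct principal conductivities, which motivates \cite{ANP}, is not determined here, either with or without pores; for the porous case we only obtain Remark \ref{biaxial}. We do not treat uniaxial crystals with $\al>1$, and for $\delta>0$ we do not find the lower bounds.

\section{Physical motivation: polycrystals with a second phase}

Real polycrystals often contain pores or a poorly conducting binder in a known proportion. The question is how well such a material can conduct when both the shape of the pores and the texture of the grains are free.

We recall the facts that we need; see \cite{Al,Mi}. We write $A:B=\Tr(AB^t)$. A matrix field is called divergence-free if its rows are.
\begin{enumerate}
\item[(H1)] One has $0<\sigma^*\le\int_C\sigma\,dx$.
\item[(H2)] For every matrix $\bar J$,
\[
\Tr\big(\bar J(\sigma^*)^{-1}\bar J^t\big)=\min\int_C\Tr\big(J\sigma^{-1}J^t\big)\,dx ,
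\]
where the minimum is over periodic divergence-free $J\in L^2$ with mean $\bar J$.
\item[(H3)] For $\delta>0$ the set $\G_\delta$ is invariant under rotations and stable under lamination. If two diagonal conductivities are laminated with normal $e_i$, their $i$-th entries are averaged harmonically. The other entries, and the fractions of the isotropic phase, are averaged arithmetically.
\end{enumerate}

For two isotropic phases the problem was solved by Murat and Tartar \cite{Ta} and by Lurie and Cherkaev \cite{LC}, following Hashin and Shtrikman \cite{HS}. For a single crystal, the basic bounds are due to Avellaneda, Cherkaev, Lurie and Milton \cite{ACLM}. Both results rest on translations with constant coefficients.

Mixtures of a crystal and an isotropic phase require more, already in the plane. There, optimal bounds were found by Nesi \cite{N96}, Astala and Miettinen \cite{AM}, and Milton and Nesi \cite{MN}, using quasiconformal mappings and Astala's area distortion theorem. These are the results closest to ours, but their method is confined to two dimensions. For recent progress in space with three isotropic phases, see \cite{CG}.

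Several of our ingredients are known. The first stage of our microgeometry is equivalent to Schulgasser's radially oriented sphere \cite{Sch} with a core. The second is equivalent to the radially oriented coated cylinders of the planar theory. Adding thin layers is the usual differential scheme \cite{Mi}. The quadratic form \eqref{Q} is Tartar's \cite{Ta}, with weights on the rows, and translations with variable coefficients go back to Nesi \cite{N95}.

Obstacle problems were used to construct optimal microgeometries by Liu, James and Leo \cite{LJL}. We use them instead as a truncation, which is the partial balayage of \cite{GS}. The idea that such a truncation yields precise integral inequalities is taken from Ouyang, Spector and Stockdale \cite{OSS}.

\section{Rank-one connections: the optimal trajectories}

The following positive function appears repeatedly:
\[
N(z)=1-2z+z^2/\al=(1-z)^2+(1/\al-1)z^2 .
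\]
Differentiating \eqref{F} gives
\begin{equation}\label{logF}
(\log F_2)'=-\frac{2}{1-z^2/\al},\qquad (\log F_3)'=-\frac{3}{2-z-z^2/\al}.
\end{equation}

\begin{lemma}\label{well}
The numbers in Definition \ref{defPhi} are uniquely determined and depend continuously on $\Lambda\in\D$. They satisfy $0\le w\le u\le\hat\la_1\le\hat\la_2\le\hat\la_3<1$, $\,0<f\le1$, $\,u\le v<1$, and
\begin{equation}\label{last}
\hat\la_1=\frac{u\al}{f\al+(1-f)u},\qquad \hat\la_2=fu+1-f,\qquad \hat\la_3=fv+1-f .
\end{equation}
If $\hat\la_3\ne\la_3$, then $u=v=w=\al$.
\end{lemma}

\begin{proof}
The assertions about $\hat\la$ are immediate. The derivatives of $z(1-z)/(\al-z)$ and of $(1-z)/F_2(z)$ are positive multiples of $N(z)$. The first function increases from $0$ to $\infty$ on $[0,\al)$. Hence $u$ is unique, with $u=\al$ if $\hat\la_1=\al$, and $u\le\hat\la_1$ because $\hat\la_2\ge\hat\la_1$. This gives the bounds on $f$ and $v$, and \eqref{last} is a rewriting of \eqref{uv}.

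The second function equals $1$ at $z=0$, and $v\ge u$. So \eqref{w} has a unique solution, which lies in $[0,u]$. Continuity follows from uniqueness. Finally, if $\hat\la_3\neq\la_3$, then $\hat\la_1=\al$ and $\hat\la_2=\hat\la_3$, whence $u=v=w=\al$.
\end{proof}

Laminate a diagonal conductivity $\diag(a_1,a_2,a_3)$ with a small fraction $\varepsilon$ of crystal, with both the normal and the crystal axis equal to $e_i$. Up to $O(\varepsilon^2)$, the entry $a_i$ increases by $\varepsilon a_i(1-a_i/\al)$, and each other entry $a_j$ increases by $\varepsilon(1-a_j)$. If we cycle through the normals $e_1,\dots,e_d$ and let $\varepsilon\to0$, a conductivity $\diag(z,z,\zeta)$ evolves in a time $h$ according to
\begin{align}
&\dot z=\tfrac13(2-z-z^2/\al),\qquad \zeta=z &&(d=3),\label{ode3}\\
&\dot z=\tfrac12(1-z^2/\al),\qquad \dot\zeta=1-\zeta &&(d=2).\label{ode2}
\end{align}
Meanwhile the fraction of the isotropic phase is multiplied by $e^{-h}$. By \eqref{logF}, $e^hF_3(z)$ is constant along \eqref{ode3}, while $e^hF_2(z)$ and $e^h(1-\zeta)$ are constant along \eqref{ode2}.

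\begin{definition}\label{traj}
Let $\Lambda\in\D$, with $w\ge\delta$ and $w>0$. The \emph{trajectory} of $\Lambda$ starts from $z=\zeta=\delta$ at $h=0$. It follows \eqref{ode3} until $z=w$ (first stage), and then \eqref{ode2} until $z=u$ (second stage). We call $H$ the final time.
\end{definition}

By \eqref{w} and the conservation laws,
\begin{equation}\label{end}
\zeta(H)=v,\qquad fe^{-H}=f\,\frac{F_3(w)}{F_3(\delta)}\,\frac{1-v}{1-w}=\Phi_\delta(\Lambda).
\end{equation}

\begin{proposition}\label{inner}
Let $\Lambda\in\D$. If $0<\delta\le w$, then $(\Lambda,\Phi_\delta(\Lambda))\in\G_\delta$. Moreover, $(\Lambda,\phi)\in\G_0$ whenever $0<\phi\le\Phi_0(\Lambda)$.
\end{proposition}

\begin{proof}
For $\delta>0$, let $\mathcal A_\delta$ be the set of quadruples $(a_1,a_2,a_3;\phi)$ with $(\diag a,\phi)\in\G_\delta$. Let $\mathcal A_0$ be the set of limits, as $\delta\to0$, of families of points of $\mathcal A_\delta$. All these sets are closed and invariant under permutations of the $a_i$. They are also stable under the laminations in (H3), since the harmonic mean is continuous on $[0,\infty)^2$. Hence they are stable under \eqref{ode3} and \eqref{ode2}, the layering above being a consistent one-step scheme for a smooth differential equation.

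Let $0<\delta\le w$. Starting from $(\delta,\delta,\delta;1)$, the trajectory leads to $(u,u,v;e^{-H})$. Laminate this material, in proportion $f$ and with normal $e_1$, with $\Sigma$. By \eqref{last} and \eqref{end} we obtain $(\hat\la;\Phi_\delta(\Lambda))$.

Next, laminating a material with its copy in which two entries are exchanged, with normal along the remaining axis, takes an arbitrary convex combination of the two. The vector $\la$ is majorized by $\hat\la$, so it is obtained from $\hat\la$ by finitely many such operations. This proves the first claim.

Let now $\delta=0$ and $\phi'=\phi/\Phi_0(\Lambda)\in(0,1]$. Laminating the crystal with pores in three directions shows that $(0,0,0;\phi')\in\mathcal A_0$. If $w>0$, repeat the construction above starting from this point.

If $w=0$, define $v_0\in[0,1)$ by $1-v_0=(1-v)/F_2(u)$. Laminating $\Sigma$ with $(0,0,0;\phi')$, with normals $e_1$ and then $e_2$, gives $(0,0,v_0;(1-v_0)\phi')$. From there \eqref{ode2} leads to $(u,u,v;(1-v)\phi')$. We conclude as before, since $f(1-v)=1-\hat\la_3=\Phi_0(\Lambda)$.
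\end{proof}

\section{The translations $P_h$}\label{sec-P}

In this section we fix $\delta>0$ and $\Lambda\in\D$ with $w>\delta$, so that $H>0$. All functions of $h\in[0,H]$ below are Lipschitz and smooth on each stage.

We first write down the fields in the laminate. Let $t(0)=y(0)=1$ and
\[
\dot t=-\tfrac1d(1-z/\al)\,t,\qquad y=t\ \text{ in the first stage},\qquad \dot y=0\ \text{ in the second}.
\]
Then $0<t\le y$. The average electric field and current at time $h$ are
\[
E=\diag(t,t,y),\qquad U=\diag(zt,zt,\zeta y).
\]
For a normal $n\in\{e_1,\dots,e_d\}$, the field and the current in the new layer are
\[
E_n=E-(1-z/\al)\,t\;n\otimes n,\qquad J_n=E_n\big(I-(1-\al)\,n\otimes n\big).
\]
For instance, $J_{e_1}=\diag(zt,t,y)$. Denoting by $\langle\cdot\rangle$ the average over the $d$ normals, one checks from \eqref{ode3} and \eqref{ode2} that
\begin{equation}\label{drift}
\dot E=\langle E_n-E\rangle,\qquad \dot U=\langle J_n-U\rangle,\qquad (E_n-E):(J_n-U)=0 .
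\end{equation}
Set
\[
r=\frac{(1-\zeta)y}{(1-z)t},\qquad B=\diag(1,1,1/r),\qquad
g(z)=\frac{1-z/\al}{1-z},\qquad \tau=\frac{g(z)}2,\qquad \tau_3=\frac{\tau}{r^2}.
\]
Note that $r=1$ in the first stage, and that in both stages
\begin{equation}\label{jump}
B(J_n-U)=(1-z)\,t\,(I-n\otimes n).
\end{equation}

\begin{definition}
Let $\gamma=\frac12(2-\delta-\delta^2/\al)>0$. For $3\times3$ matrices $Z$ and $J$, set
\begin{align}
Q_h(Z)&=\tau\big(|BZ|^2-\tfrac12(\Tr BZ)^2\big),\label{Q}\\
P_h(J)&=\tfrac12E:U-\gamma e^{-h}+E:(J-U)+Q_h(J-U).\label{P}
\end{align}
We also write $p(J)=J_{11}+J_{22}$ and $\ell(h)=p(U)=2zt$.
\end{definition}

By \eqref{drift} and \eqref{jump}, $\ell$ is strictly increasing. The gradient of $Q_h$ is
\begin{equation}\label{gradQ}
Q_h'(Z)=\tau B\big(2BZ-\Tr(BZ)\,I\big).
\end{equation}

\begin{lemma}\label{structure}
The polynomial $P_h$ is affine on the segment $[U,J_n]$, and
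\[
P_h(J_n)=\tfrac12E_n:J_n,\qquad P_h'(J_n)=E_n,\qquad \partial_hP_h(J)=\dot Q_h(J-U).
\]
\end{lemma}

\begin{proof}
By \eqref{jump} and \eqref{gradQ}, $Q_h'(J_n-U)=E_n-E$. Hence $P_h'(J_n)=E_n$. By \eqref{drift} we also have $Q_h(J_n-U)=0$, so $P_h$ is affine on the segment. Let
\[
\Gamma:=E:(J_n-U)-(E_n-E):U=t^2(1-z^2/\al)+(1-\zeta)y^2 .
\]
In the first stage $\Gamma=t^2(2-z-z^2/\al)$, so
\[
\dot\Gamma/\Gamma=-\tfrac23(1-z/\al)-\tfrac13(1+2z/\al)=-1 .
\]
In the second stage, each of the two terms of $\Gamma$ has logarithmic derivative $-1$. Therefore $\Gamma=2\gamma e^{-h}$. Inserting this in \eqref{P} and using the last identity in \eqref{drift} gives $P_h(J_n)=\frac12E_n:J_n$.

Averaging over $n$, we get $E:\dot U-\dot E:U=2\gamma e^{-h}$ and $Q_h'(\dot U)=\dot E$. These two identities cancel the constant and the linear terms in the $h$-derivative of \eqref{P}.
\end{proof}

The next three lemmas are proved in Section \ref{sec-proofs}.

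\begin{lemma}\label{monotone}
The functions $\tau$ and $\tau_3$ are nonincreasing in $h$, take values in $[0,\frac12)$, and satisfy $2\tau_3\le g(zt^2/y^2)$.
\end{lemma}

\begin{lemma}\label{crystal}
Let $\sigma=I-(1-\al)m\otimes m$ with $|m|=1$. Then $\frac12\Tr(J\sigma^{-1}J^t)\ge P_h(J)$ for all $h$ and all $J$.
\end{lemma}

\begin{lemma}\label{inclusion}
One has $|J|^2/(2\delta)-\gamma\ge P_h(J)$ if $h=0$, and also if $p(J)\ge\ell(h)$.
\end{lemma}

Denoting by $Z_a$ the rows of $Z$, we have
\[
Q_h(Z)=\tau\big(|Z_1|^2+|Z_2|^2\big)+\tau_3\big(|Z_3|^2-\tfrac12Z_{33}^2\big)-\frac\tau2\,p(Z)^2-\frac\tau r\,p(Z)Z_{33}.
\]
Hence Lemma \ref{monotone} gives a constant $c$ such that
\begin{equation}\label{key}
\dot Q_h(Z)\le c\,|p(Z)|\,|Z| .
\end{equation}
In particular, $\partial_hP_h\le0$ on the hyperplane $p=\ell(h)$.

\subsection{The underlying integral inequality}

Let $\T$ be the quotient of $\R^3$ by any lattice, with normalized measure.

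\begin{theorem}\label{integral}
Let $\sigma$ be a conductivity of the form \eqref{sigma} on $\T$. Let $J\in L^2(\T)$ be divergence-free, with mean $\bar J$ satisfying $p(\bar J)\ge\ell(H)$. Then
\[
\frac12\int_\T\Tr(J\sigma^{-1}J^t)\,dx-\gamma|V|\ \ge\ P_H(\bar J).
\]
\end{theorem}

\begin{proof}
Write $W=\frac12\Tr(J\sigma^{-1}J^t)-\gamma1_V$ and $\mathcal S\psi=\Delta\psi\,I-\nabla^2\psi$. For $\psi\in H^2(\T)$ the field $\mathcal S\psi$ is divergence-free and has mean zero. Moreover,
\[
p(\mathcal S\psi)=L\psi,\qquad L:=\partial_{11}+\partial_{22}+2\partial_{33}.
\]

\emph{Step 1: two properties of $P_h$.} Let $K\in L^2$ be divergence-free with mean $\bar K$. Its Fourier coefficients satisfy $\hat K(\xi)\xi=0$. Hence $|\Tr B\hat K(\xi)|^2\le2|B\hat K(\xi)|^2$ for $\xi\neq0$, and
\begin{equation}\label{qc}
\int_\T P_h(K)\ge P_h(\bar K).
\end{equation}
Next, let $Y=B^{-1}\mathcal S\psi$. This field is divergence-free with mean zero, and $Q_h'(Y)=-2\tau B\nabla^2\psi$ by \eqref{gradQ}. The rows of the latter matrix are gradients of periodic functions, so it is orthogonal in $L^2$ to both $K-U$ and $Y$. Consequently,
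\begin{equation}\label{move}
\int_\T P_h(K-Y)=\int_\T P_h(K).
\end{equation}

\emph{Step 2: truncations.} Fix an integer $M\ge1$ and put $h_k=kH/M$. We abbreviate $P_{h_k}$, $B(h_k)$, $\ell(h_k)$ to $P_k$, $B_k$, $\ell_k$. For $0\le k<M$ we have $\ell_k<p(\bar J)$. Proposition \ref{obstacle} then provides functions $0\le\rho_0\le\dots\le\rho_{M-1}$ in $H^2(\T)$ such that
\[
p(J)-L\rho_k\ge\ell_k\ \text{ a.e.},\qquad\text{with equality a.e. in }\Omega_k:=\{\rho_k>0\}.
\]
Set $\rho_{-1}=0$, $\Omega_{-1}=\emptyset$ and $\Omega_M=\T$. The sets $\Omega_k$ increase with $k$. Define
\[
J^{-1}=J,\qquad J^k=J^{k-1}-B_k^{-1}\mathcal S(\rho_k-\rho_{k-1})\quad(0\le k<M),\qquad J^M=J^{M-1},
\]
where the superscripts are indices. Each $J^k$ is divergence-free with mean $\bar J$.

The second derivatives of an $H^2$ function vanish a.e.\ on its zero set, and $B_k$ does not change the first two rows. Thus, for $0\le k<M$,
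\begin{equation}\label{props}
p(J^k)=\ell_k\ \text{ in }\Omega_k,\qquad J^k=J\ \text{ and }\ p(J)\ge\ell_k\ \text{ in }\T\setminus\Omega_k .
\end{equation}
Since $r$ is Lipschitz, summation by parts gives
\[
\|J^k-J\|_{L^2}\le c\max_i\|\nabla^2\rho_i\|_{L^2}\le c .
\]
Here and below $c$ may depend on $J$, but not on $k$ or $M$.

\emph{Step 3: summation.} For $0\le k\le M$ the fields $J^k$ and $J^{k-1}$ agree outside $\Omega_k$. By \eqref{move} and \eqref{props},
\begin{equation}\label{split}
\int_{\Omega_k}P_k(J^k)=\int_{\Omega_{k-1}}P_k(J^{k-1})+\int_{\Omega_k\setminus\Omega_{k-1}}P_k(J).
\end{equation}
For $k=0$ we have $P_0(J)\le W$, by Lemmas \ref{crystal} and \ref{inclusion}.

Let $k\ge1$. In $\Omega_{k-1}$ we have $|p(J^{k-1}-U(h))|\le c/M$ for $h_{k-1}\le h\le h_k$. Lemma \ref{structure} and \eqref{key} then give
\[
P_k(J^{k-1})\le P_{k-1}(J^{k-1})+cM^{-2}(1+|J^{k-1}|).
\]
In $\Omega_k\setminus\Omega_{k-1}$ we have $p(J)\ge\ell_{k-1}$. By Lemmas \ref{crystal} and \ref{inclusion},
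\[
P_k(J)\le P_{k-1}(J)+cM^{-1}(1+|J|^2)\le W+cM^{-1}(1+|J|^2).
\]
We insert these estimates in \eqref{split} and sum over $k$. The sets $\Omega_k\setminus\Omega_{k-1}$ form a partition of $\T$, so \eqref{qc} yields
\[
P_H(\bar J)\le\int_\T P_M(J^M)\le\int_\T W+\frac cM .
\]
It remains to let $M\to\infty$.
\end{proof}

\section{Characterization of the $G$-closure}

\begin{proof}[Proof of Theorem \ref{filled}]
\emph{Necessity.} Let $(\sigma^*,\phi)\in\G_\delta$ and $\sigma^*\ge\Lambda\ge0$. By (H1),
\begin{equation}\label{wiener}
\la_3\le1-\phi(1-\delta),\qquad \Tr\Lambda\le2+\al-\phi(2+\al-3\delta).
\end{equation}
Hence $\Lambda\in\D$. If $w\le\delta$, then $\hat\la_3=\la_3$ by Lemma \ref{well}, and $\phi\le\Phi_\delta(\Lambda)$ is the first inequality in \eqref{wiener}.

Suppose that $w>\delta$. Choose coordinates in which $\Lambda=\diag(\la_1,\la_2,\la_3)$; this only rotates the lattice. Evaluate the objects of Section \ref{sec-P} at $h=H$, and set
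\[
\hat E=fE+(1-f)E_{e_1},\qquad \hat J=fU+(1-f)J_{e_1},\qquad \bar J=\hat E\Lambda .
\]
By \eqref{last}, $\hat J=\hat E\diag\hat\la$. Lemma \ref{structure}, \eqref{drift} and \eqref{end} give
\[
P_H(\hat J)=f\big(\tfrac12E:U-\gamma e^{-H}\big)+\tfrac12(1-f)\,E_{e_1}:J_{e_1}
=\tfrac12\hat E:\hat J-\gamma\Phi_\delta(\Lambda).
\]
We claim that
\begin{equation}\label{claim}
P_H(\bar J)=\tfrac12\Tr(\bar J\Lambda^{-1}\bar J^t)-\gamma\Phi_\delta(\Lambda),\qquad p(\bar J)\ge2ut=\ell(H).
\end{equation}
If $\la_1\le\al$, then $\bar J=\hat J$ and $p(\bar J)=(u+\la_2)t$, so \eqref{claim} holds.

If $\la_1>\al$, then $u=\al$. Thus $\tau=0$, $\hat E=E$, and $P_H$ is affine with gradient $E$. Moreover,
\[
E:(\hat J-\bar J)=(y^2-t^2)(\hat\la_3-\la_3)=0,
\]
because when $\hat\la_3\neq\la_3$ the second stage is absent and $y=t$. Since $p(\bar J)=(\la_1+\la_2)t$, \eqref{claim} holds again.

By Theorem \ref{integral} and (H2), every pair in $\G_\delta$ satisfies
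\[
\tfrac12\Tr\big(\bar J(\sigma^*)^{-1}\bar J^t\big)-\gamma\phi\ge P_H(\bar J).
\]
As $(\sigma^*)^{-1}\le\Lambda^{-1}$, we conclude from \eqref{claim} that $\phi\le\Phi_\delta(\Lambda)$.

\emph{Sufficiency.} The last assertion of the theorem is Proposition \ref{inner}. It is therefore enough to increase a given $\Lambda\in\D$ with $\Phi_\delta(\Lambda)\ge\phi$ until $\Phi_\delta=\phi$ and $w\ge\delta$.

First add a multiple of $I$. As the ray leaves $\D$ we have $\hat\la_3\to1$, hence $\Phi_\delta\to0$. By continuity we may assume that $\Phi_\delta(\Lambda)=\phi$.

If $w<\delta$, then $\phi=(1-\la_3)/(1-\delta)$, so $\la_3>\delta$. Move $(\la_1,\la_2)$ linearly towards $(\la_3,\la_3)$. If the path stays in $\D$, it ends with $w=\min\{\la_3,\al\}>\delta$. If it leaves $\D$, then shortly before doing so we have $\hat\la_3>\la_3$, and hence $w=\al$. In either case there is a first point at which $w=\delta$. At that point $\Phi_\delta$ still equals $(1-\la_3)/(1-\delta)=\phi$.
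\end{proof}

\begin{proof}[Proof of Theorem \ref{porous}]
Sufficiency is Proposition \ref{inner}. Conversely, let $(\sigma_k^*,\phi_k)\in\G_{\delta_k}$ converge to $(\Lambda,\phi)$, with $\delta_k\to0$. Passing to the limit in \eqref{wiener} gives $\Lambda\in\D$. By Theorem \ref{filled}, $\phi_k\le\Phi_{\delta_k}(\sigma_k^*)$ for large $k$. By Lemma \ref{well}, the right-hand side tends to $\Phi_0(\Lambda)$.
\end{proof}

\subsection{Comparison with previously known bounds}

For isotropic composites, Definition \ref{defPhi} simplifies and Theorem \ref{filled} takes the following form.

\begin{corollary}
Let $0\le\delta<\al$ and $0<\phi<1$. The largest $\la$ with $(\la I,\phi)\in\G_\delta$ is given by
\begin{align*}
F_3(\la)&=\phi\,F_3(\delta) &&\text{if }\ \phi\ge F_3(\al)/F_3(\delta),\\
3\la&=2+\al-2(1-\al)\,\phi\,F_3(\delta)/F_3(\al) &&\text{if }\ \phi\le F_3(\al)/F_3(\delta).
\end{align*}
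\end{corollary}

For example, let $\al=\frac12$, $\delta=0$, and let $\phi$ be small. The optimal value is $3\la\approx2.5-2.675\,\phi$, whereas the arithmetic mean bound is $2.5-2.5\,\phi$. If one first makes the solid isotropic and then arranges the pores optimally, one reaches only $2.5-3.75\,\phi+O(\phi^2)$.

When $\nu$ is irrational the bound is not algebraic in $\phi$. By the Tarski--Seidenberg theorem, it then cannot be the envelope of a finite-dimensional semialgebraic family of algebraic bounds.

If we formally put $\al=1$ and $\delta=0$ in Definition \ref{defPhi}, we find
\[
\Phi_0(\Lambda)=\min\Big\{1-\la_3,\ 2\Big(\sum_i\frac1{1-\la_i}-1\Big)^{-1}\Big\}.
\]
This is the classical result \cite{Ta,LC} for an isotropic solid.

\begin{remark}\label{biaxial}
Consider a crystal with principal conductivities $\sigma_3<\sigma_2<\sigma_1$, as in \cite{ANP}, and let $\bar\sigma=(\sigma_1+\sigma_2)/2$. By (H3), its porous $G$-closure contains that of $\diag(\sigma_3,\bar\sigma,\bar\sigma)$. By the monotonicity of $\sigma\mapsto\sigma^*$ and Theorem \ref{filled}, it is contained in that of $\diag(\sigma_3,\sigma_1,\sigma_1)$. After scaling, both sets are given by Theorem \ref{porous}.
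\end{remark}

\section{Proofs of Lemmas \ref{monotone}, \ref{crystal} and \ref{inclusion}}\label{sec-proofs}

\subsection{Proof of Lemma \ref{monotone}}

The function $g$ decreases from $1$ to $0$ on $[0,\al]$, while $z$ increases from $\delta>0$. This proves the claim for $\tau$. It also settles the first stage, where $\tau_3=\tau$ and $t=y$.

In the second stage, $2\tau_3=(1-z/\al)(1-z)t^2/((1-\zeta)^2y^2)$. As long as $z<\al$, we get
\[
\frac{d}{dh}\log\tau_3
=1+\frac z\al-\frac{(1-z^2/\al)(1+\al-2z)}{2(\al-z)(1-z)}
=-\frac{(1-\al)N(z)}{2(\al-z)(1-z)}<0 .
\]
The quantity $X=zt^2/y^2$ satisfies $\dot X=N(z)\,t^2/(2y^2)$. Therefore
\[
\frac{d}{dh}\log g(X)=-\frac{(1-\al)N(z)}{2(\al-X)(1-X)}\,\frac{t^2}{y^2}\ \ge\ \frac{d}{dh}\log\tau_3 ,
\]
because $t\le y$ and $X\le z$. Since $2\tau_3=g(X)$ at the beginning of the stage, $2\tau_3\le g(X)$ throughout. The endpoint $z=\al$, if it occurs, follows by continuity.

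\subsection{Proof of Lemma \ref{crystal}}

Put $\kappa=1/\al-1$, so that $\sigma^{-1}=I+\kappa\,m\otimes m$. Let $\tau_1=\tau_2=\tau$ and $b_a=1-2\tau_a>0$. Define $z_a\in(0,\al]$ by $g(z_a)=2\tau_a$. Then $z_a=b_a/(b_a+\kappa)$ and $z_1=z_2=z$. By Lemma \ref{monotone},
\begin{equation}\label{z3}
z_3y^2\ge zt^2 .
\end{equation}

Write $J^\circ=J_{e_1}=\diag(zt,t,y)$ and $E^\circ=E_{e_1}=\diag(zt/\al,t,y)$. We expand $P_h$ about $J^\circ$ by Lemma \ref{structure}, and use $Q_h(Z)\le\sum_a\tau_a|Z_a|^2$. This shows that $\frac12\Tr(J\sigma^{-1}J^t)-P_h(J)$ is bounded below by
\[
R_m(J):=\tfrac12\Tr(J\sigma^{-1}J^t)-\tfrac12E^\circ:J^\circ-E^\circ:(J-J^\circ)-\sum_a\tau_a|J_a-J^\circ_a|^2 .
\]
For each $a$ one has $E^\circ_{aa}-2\tau_aJ^\circ_{aa}=b_aE_{aa}$; for $a=1$ this uses $z(b_1+\kappa)=b_1$. Thus, up to a constant independent of $m$ and $J$,
\[
R_m(J)=\sum_a\Big[\tfrac12J_a\cdot(b_aI+\kappa\,m\otimes m)J_a-b_aE_{aa}J_{aa}\Big].
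\]
Since $(b_aI+\kappa\,m\otimes m)^{-1}=b_a^{-1}\big(I-\frac{\kappa}{b_a+\kappa}\,m\otimes m\big)$, minimizing row by row gives
\[
\min_JR_m=c_0+\frac\kappa2\big(zt^2(m_1^2+m_2^2)+z_3y^2m_3^2\big),
\]
with $c_0$ independent of $m$.

For $m=e_1$, the convex function $R_m$ vanishes at $J^\circ$ together with its gradient, so its minimum is zero. Hence $\min_JR_m=\frac\kappa2(z_3y^2-zt^2)m_3^2$, which is nonnegative by \eqref{z3}.

\subsection{Proof of Lemma \ref{inclusion}}

Let $\mathcal F_h(J)=|J|^2/(2\delta)-\gamma-P_h(J)$. This function is strictly convex, since $Q_h(Z)\le\frac12|Z|^2$ and $\delta<1$. At $h=0$ we have $U=\delta I$ and $E=I$, so
\[
\mathcal F_0(J)=\frac{|J-U|^2}{2\delta}-Q_0(J-U)\ge0 .
\]

Let $J_*(h)$ minimize $\mathcal F_h$ on the hyperplane $p(J)=\ell(h)$. The problem is invariant under conjugation by coordinate reflections and by the exchange of $e_1$ and $e_2$. Hence $J_*-U$ is a multiple of $e_3\otimes e_3$, and one finds
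\[
J_*=U-\frac{(\zeta-\delta)y}{1-\delta\tau_3}\,e_3\otimes e_3,\qquad
\mathcal F_h'(J_*)=\frac\mu\delta\,\diag(1,1,0),
\]
where
\[
\mu=(z-\delta)t-\beta\,(\zeta-\delta)y,\qquad
\beta=\frac{\delta\tau/r}{1-\delta\tau_3}=\frac{\delta\sqrt{\tau\tau_3}}{1-\delta\tau_3}.
\]
By Lemma \ref{monotone}, $\beta$ is nonincreasing, $\beta\le1$ and $\beta r\le2\delta\tau$.

We claim that $\mu\ge0$. In the first stage, $\mu=(1-\beta)(z-\delta)t\ge0$. In the second stage,
\[
\frac{d}{dh}\big[(z-\delta)t\big]=\tfrac12(1-z)t\,(1+2\delta\tau),\qquad
\frac{d}{dh}\big[(\zeta-\delta)y\big]=r(1-z)t .
\]
Therefore $\dot\mu\ge\frac12(1-z)t\,(1-2\delta\tau)\ge0$, which proves the claim.

It follows that $J_*$ minimizes $\mathcal F_h$ on the whole half-space $p(J)\ge\ell(h)$. Finally, $p(J_*-U)=0$, so Lemma \ref{structure} and \eqref{key} give
\[
\frac{d}{dh}\,\mathcal F_h(J_*(h))=-\dot Q_h(J_*-U)+\frac\mu\delta\,\dot\ell\ \ge\ 0 .
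\]
Since $\mathcal F_0(J_*(0))=0$, the lemma follows.

\appendix
\section{Tools from the obstacle problem}

\begin{proposition}\label{obstacle}
Let $L=\partial_{11}+\partial_{22}+2\partial_{33}$, $q\in L^2(\T)$ and $\ell<\int_\T q$. There exists a nonnegative $\rho_\ell\in H^2(\T)$ such that
\[
q-L\rho_\ell\ge\ell\ \text{ a.e.},\qquad q-L\rho_\ell=\ell\ \text{ a.e. in }\{\rho_\ell>0\},\qquad
\|\nabla^2\rho_\ell\|_{L^2}\le\|q-\ell\|_{L^2}.
\]
If $\ell<\ell'<\int_\T q$, then $\rho_\ell\le\rho_{\ell'}$.
\end{proposition}

\begin{proof}
Among nonnegative $\rho\in H^1(\T)$, minimize
\[
\int_\T\tfrac12\big(|\nabla\rho|^2+(\partial_3\rho)^2\big)+(q-\ell)\rho .
\]
The functional is coercive on this cone, by Poincar\'e's inequality and because $q-\ell$ has positive mean.

A minimizer $\rho_\ell$ solves the obstacle problem for the coercive operator $1-L$, with zero obstacle and right-hand side $F=\ell-q+\rho_\ell\in L^2$. The Lewy--Stampacchia inequality for this problem reads $F\le(1-L)\rho_\ell\le\max\{F,0\}$; see \cite{Tr}. It gives
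\[
0\le q-\ell-L\rho_\ell\le(q-\ell)_+ .
\]
Hence $|L\rho_\ell|\le|q-\ell|$, and the $H^2$ bound follows by Fourier series. Varying $\rho_\ell$ along its multiples gives $\int\rho_\ell\,(q-\ell-L\rho_\ell)=0$, which is the asserted equality.

For the last claim, let $\eta=\rho_\ell-\rho_{\ell'}$. In $\{\eta>0\}$ we have $\rho_\ell>0$, so $L\eta\ge\ell'-\ell$ there. Thus
\[
0\ge\int\eta_+\,L\eta\ge(\ell'-\ell)\int\eta_+ ,
\]
and $\eta\le0$.
\end{proof}

\end{document}
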